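\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\D}{D^\mathrm{sc}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NAE}{\mathsf{NAE}}
\newcommand{\AND}{\mathsf{AND}}
\newcommand{\FMAJ}{\mathsf{4\textrm{-}MAJ}}

\begin{document}

\title{A short proof separating decision trees\\ from subcube partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kothari, Racicot-Desloges, and Santha (2015) stated that there are functions on $4^h$ bits with subcube partition complexity at most $3^h$, deterministic query complexity $4^h$, zero-error query complexity at least $3.2^h$, and bounded-error query complexity $\Omega(3.2^h)$. We give a short, self-contained proof of this theorem for every $h$, using the iterates of $x_1\wedge\NAE(x_2,x_3,x_4)$. The lower bound compares the cost of a decision tree with its chance of reading one hidden sensitive bit. This comparison is preserved by composition, so it is enough to check it for a two-bit gate and a three-bit gate.

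We also point out that a lemma in the original argument, which concerns a different function, is false as stated. The proof given here does not depend on it.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A decision tree computes a Boolean function $f$ by reading input bits one at a time. The number of bits needed is denoted by $D(f)$ for deterministic algorithms, by $R_0(f)$ for zero-error randomized algorithms, and by $R(f)$ for bounded-error ones (see \cite{BW02} for a survey).

The leaves of a depth-$d$ tree for $f$ split the hypercube into subcubes, each fixing at most $d$ variables, on which $f$ is constant. If we ask only for such a partition and drop the tree, the least possible $d$ is the subcube partition complexity $\D(f)$. Friedgut, Kahn, and Wigderson \cite{FKW02} raised the following question.

\begin{question}
\label{q:fkw}
Can subcube partitions be asymptotically cheaper than decision trees, when both may use randomness but neither may err?
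\end{question}

The main theorem of Kothari, Racicot-Desloges, and Santha \cite{KRS15} says that they can, even if the partition is deterministic and the tree is allowed to err. Our purpose is to give a simple proof of it.

\begin{theorem}
\label{thm:main}
For every $h\geq 0$, there is a function $f_h:\{0,1\}^{4^h}\to\{0,1\}$ with
\[
\D(f_h)\leq 3^h,\qquad D(f_h)=4^h,\qquad R_0(f_h)\geq 3.2^h,\qquad R(f_h)\geq \tfrac13\cdot 3.2^h .
\]
\end{theorem}

The argument in \cite{KRS15} iterates the function $\FMAJ$ of Savick\'y \cite{Sav02}, the majority of four bits with ties decided by the first. Following \cite{JKS03}, it conditions on a random minority path and combines two recurrences, each indexed by a height and a level. One of these recurrences fails as stated, as we explain in Section~\ref{sec:disc}. Much larger gaps between $R$ and $\D$ were found later: a power $1.5$ up to logarithmic factors using pointer functions \cite{GJPW18}, and a power $2-o(1)$ using cheat sheets \cite{AKK16}. Those results need more elaborate constructions, and they are asymptotic, whereas Theorem~\ref{thm:main} prescribes the input length and gives exact bounds for every $h$.

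Here is an outline of our proof. We change the value of $\FMAJ$ on two inputs, which turns it into $x_1\wedge\NAE(x_2,x_3,x_4)$, where $\NAE$ tests that its inputs are not all equal. The deterministic bounds for the iterates of this function are proved in Section~\ref{sec:function}. For the randomized bounds, we draw a $0$-input and a $1$-input that differ in a single position. In Section~\ref{sec:lb}, one induction on $h$ shows that the expected cost of \emph{any} tree on the $1$-input is at least $3.2^h$ times the probability that it reads this position. The induction never refers to the output of the tree. Correctness is used once, at the end.

The ingredients have a history. Charging different prices for reading a $0$ and a $1$ is due to Saks and Wigderson \cite{SW86}, and our calculation for $\AND$ is an instance of theirs; Santha \cite{San95} extended their method to bounded error. Searching for the position that separates two inputs is the sabotage problem of Ben-David and Kothari \cite{BK18}, and Lemma~\ref{lem:comp} adapts the simulation in their composition theorem. Unlike them, we charge for the whole run on each of the two inputs, including the queries made after the position is found. Related ratios of cost to success appear in \cite{MNS16,BBGM22}. The closest argument we know is that of Leonardos \cite{Leo22}, who reduces lower bounds for threshold formulas to priced inequalities for one gate. What is new here is the choice of function and distribution, for which these ideas give the constant $3.2$ in a few lines.

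\section{Preliminaries}
\label{sec:prelim}

For Boolean functions $F$ on $m$ bits and $g_1,\dots,g_m$, we write $F(g_1,\dots,g_m)$ for their composition on $m$ disjoint blocks of variables.

\subsection{Query complexity}

We assume, without loss of generality, that a deterministic decision tree $A$ never repeats a query. Let $C(A,x)$ be the number of queries it makes on input $x$. Then $D(f)$ is the least value of $\max_x C(A,x)$ over trees that compute $f$.

A randomized algorithm is a probability distribution over trees $A$. It has error $\varepsilon$ if $\Pr[A(x)\neq f(x)]\leq\varepsilon$ for every $x$. The measure $R_0(f)$ is the least value of $\max_x\E[C(A,x)]$ over algorithms with error $0$. The measure $R(f)$ is the least worst-case number of queries over algorithms with error $1/3$.

\subsection{Subcube partition complexity}

A pattern in $\{0,1,*\}^n$ describes a \emph{subcube}, namely the set of inputs that agree with it outside the stars. Positions without a star are \emph{fixed}. The measure $\D(f)$ is the least $d$ for which $\{0,1\}^n$ is a disjoint union of subcubes such that $f$ is constant on each one and each has at most $d$ fixed positions.

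\section{Iterated \texorpdfstring{$\AND$--$\NAE$}{AND-NAE} function}
\label{sec:function}

Let $\NAE:\{0,1\}^3\to\{0,1\}$ be $0$ on $000$ and $111$, and $1$ elsewhere. Put
\[
G(x_1,x_2,x_3,x_4)=x_1\wedge\NAE(x_2,x_3,x_4).
\]
Let $G_0$ be the identity on one bit, and let $G_{h+1}=G(G_h,G_h,G_h,G_h)$. Thus $G_h$ has $4^h$ variables. Its deterministic complexities follow from standard composition arguments, as for $\FMAJ$ in \cite{Sav02,KRS15}.

\begin{proposition}
\label{prop:det}
For all $h\geq0$, we have $\D(G_h)\leq 3^h$ and $D(G_h)=4^h$.
\end{proposition}

\begin{proof}
Both claims are clear for $h=0$, and we proceed by induction. The eight subcubes
\[
{*}000,\quad {*}111,\qquad a01{*},\quad a{*}01,\quad a1{*}0\qquad (a\in\{0,1\})
\]
partition $\{0,1\}^4$. On the first two $G$ is $0$, and on the others it is $a$. In each pattern, replace the star by a block of stars, and replace each fixed bit $c$, in all possible ways, by a subcube of value $c$ from the partition for $G_h$. This gives a partition for $G_{h+1}$ with at most $3\cdot3^h$ fixed positions per subcube.

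For the second claim, we give an adversary that keeps both values of the function possible until the last bit is queried. For $G$, it always answers $1$, except that it answers $0$ to the last of $x_2,x_3,x_4$ to be queried. After three queries, $G$ equals the remaining bit if that bit is $x_1$, and equals its negation otherwise. For $G_{h+1}$, run the adversary for $G_h$ in each block. When the last bit of a block is queried, set it so that the block takes the value that the adversary for $G$ would answer. When one bit remains, its block can take either value, and hence so can $G_{h+1}$.
\end{proof}

\section{Randomized query complexity of \texorpdfstring{$G_h$}{Gh}}
\label{sec:lb}

We first define a distribution on pairs of neighboring inputs, and then bound the cost of telling the two inputs apart.

\subsection{The hard distribution}

A \emph{random edge} for $f$ is a random pair of inputs $X=(X^0,X^1)$ that differ in exactly one position, called the \emph{pivot}, and satisfy $f(X^0)=0$ and $f(X^1)=1$. A tree $A$ behaves identically on $X^0$ and $X^1$ until it queries the pivot, so it finds the pivot on both or on neither. Let $p(A,X)$ be the probability that it finds the pivot.

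We use the following random edges for our two gates.
\begin{itemize}
\item $Z_\NAE$: the $0$-input is $000$ or $111$ with equal probability, and the pivot is uniform and independent of it. The $1$-input is then uniform over the six nonconstant strings.
\item $Z_\AND$: the $1$-input is $11$. The $0$-input is $01$ with probability $5/16$ and $10$ with probability $11/16$.
\end{itemize}

Random edges can be composed. Let $Z,Y_1,\dots,Y_m$ be independent random edges for $F,g_1,\dots,g_m$. For $z\in\{0,1\}^m$, put $Y(z)=(Y_1^{z_1},\dots,Y_m^{z_m})$, and define
\[
Z\circ(Y_1,\dots,Y_m)=\bigl(Y(Z^0),\,Y(Z^1)\bigr).
\]
This is a random edge for $F(g_1,\dots,g_m)$. Its pivot is the pivot of $Y_i$, where $i$ is the pivot of $Z$. The \emph{hard distribution} for $G_h$ is the random edge $X_h$ given by
\[
X_0=(0,1),\qquad X_{h+1}=Z_\AND\circ\bigl(X_h,\;Z_\NAE\circ(X_h,X_h,X_h)\bigr),
\]
where the four copies of $X_h$ are independent.

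\subsection{Complexity of \texorpdfstring{$G_h$}{Gh} under the hard distribution}

Suppose that each variable $i$ has a pair of nonnegative \emph{prices} $w_i=(w_i(0),w_i(1))$, and that a query to it costs $w_i(c)$ when the answer is $c$. Let $C_w(A,x)$ be the total that $A$ pays on input $x$.

\begin{definition}
A random edge $X$ is \emph{$(r_0,r_1)$-hard under the prices $w$} if every deterministic tree $A$, whatever it outputs, satisfies
\[
\E\bigl[C_w(A,X^b)\bigr]\geq r_b\cdot p(A,X)\qquad\text{for } b=0 \text{ and } b=1 .
\]
If no prices are mentioned, they are all $1$, so that $C_w=C$.
\end{definition}

\begin{theorem}
\label{thm:hard}
For all $h\geq0$, the random edge $X_h$ is $\bigl(\frac89\cdot3.2^h,\;3.2^h\bigr)$-hard.
\end{theorem}

The proof uses two lemmas. The first says that the hardness of the inner functions can serve as the prices for the outer function.

\begin{lemma}
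\label{lem:comp}
If each $Y_i$ is $(w_i(0),w_i(1))$-hard and $Z$ is $(r_0,r_1)$-hard under the prices $w$, then $X=Z\circ(Y_1,\dots,Y_m)$ is $(r_0,r_1)$-hard.
\end{lemma}

\begin{proof}
Fix a tree $A$. For each outcome of $Y=(Y_1,\dots,Y_m)$, let $A_Y$ be the tree on $m$ variables that, on input $z$, simulates $A$ on $Y(z)$. The only bit of block $i$ that depends on $z$ is the pivot of $Y_i$, and it is determined by $z_i$. So we let $A_Y$ query $z_i$ exactly when $A$ queries this pivot. In particular, $A_Y$ finds the pivot of $Z$ if and only if $A$ finds the pivot of $X$.

Now fix $z$ and $i$. Once the $Y_j$ with $j\neq i$ are fixed, $A$ becomes a tree on block $i$ that runs on $Y_i^{z_i}$. Applying the hardness of $Y_i$ to this tree and averaging over the other blocks gives
\[
\E_Y\bigl[\text{number of queries of $A$ to block $i$ of $Y(z)$}\bigr]\geq w_i(z_i)\cdot\Pr\nolimits_Y\bigl[A_Y\text{ queries $z_i$ on input $z$}\bigr].
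\]
Summing over $i$ yields $\E_Y[C(A,Y(z))]\geq\E_Y[C_w(A_Y,z)]$. Since $Z$ is independent of $Y$, we may substitute $z=Z^b$ and then apply the hardness of $Z$ to each tree $A_Y$:
\[
\E\bigl[C(A,X^b)\bigr]\geq\E_Y\E_Z\bigl[C_w(A_Y,Z^b)\bigr]\geq r_b\,\E_Y\bigl[p(A_Y,Z)\bigr]=r_b\,p(A,X).\qedhere
\]
\end{proof}

The second lemma handles the two gates.

\begin{lemma}
\label{lem:gates}
\begin{enumerate}
\item[(a)] $Z_\NAE$ is $(123,99)$-hard under the prices $w_1=w_2=w_3=(40,45)$.
\item[(b)] $Z_\AND$ is $(128,144)$-hard under the prices $w_1=(40,45)$ and $w_2=(123,99)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A tree that makes no query never finds the pivot, so let $A$ make at least one.

(a) Write $Z=Z_\NAE$, and let $k_c\in\{1,2,3\}$ be the number of queries of $A$ on the input $ccc$. The pivot is uniform given $Z^0$, so $6\,p(A,Z)=k_0+k_1$. For $b=0$, since $k_0\leq 3$ and $k_1\geq1$,
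\[
6\,\E\bigl[C_w(A,Z^0)\bigr]=120k_0+135k_1\geq123(k_0+k_1).
\]

For $b=1$, we add up what $A$ pays on the six nonconstant strings. The first query returns $0$ on three of them and $1$ on the other three, for a total of $255$. If $k_0\geq2$, the query that follows the answer $0$ returns $0$ on one string and $1$ on two, which adds $130$. If $k_0=3$, the query that follows the answers $0,0$ returns $1$ on one string, which adds $45$. Symmetrically, $k_1\geq2$ adds $125$, and $k_1=3$ adds a further $40$. We ignore all other queries and subtract $99$ for each of the $k_0+k_1$ queries on $000$ and $111$, counting the first query twice. This gives
\begin{align*}
6\,\E\bigl[C_w(A,Z^1)\bigr]-99(k_0+k_1)
&\geq(255-198)+\min\{0,\;130-99,\;175-198\}\\
&\qquad+\min\{0,\;125-99,\;165-198\}\\
&=57-23-33>0 .
\end{align*}

(b) For $b=1$ the input is $11$, and the price of each variable is $144$ times its probability of being the pivot: $45=144\cdot\frac5{16}$ and $99=144\cdot\frac{11}{16}$. The required inequality therefore holds with equality.

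For $b=0$, give $A$ a refund of $128$ if it finds the pivot, which is the variable equal to $0$. We must show that its expected net payment is nonnegative. The net payment on each input is bounded below as follows.
\[
\begin{array}{c|c|c}
\text{first query} & \text{input $01$ (probability $5/16$)} & \text{input $10$ (probability $11/16$)}\\ \hline
x_1 & 40-128=-88 & \min\{45,\;45+123-128\}=40\\
x_2 & \min\{99,\;99+40-128\}=11 & 123-128=-5
\end{array}
\]
Both rows have expectation $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
On one variable, the number of queries is $1$ if the pivot is found and $0$ otherwise. So $X_0$ is $(1,1)$-hard, and hence $(\frac89,1)$-hard.

Suppose that the claim holds for $h$, which means that $X_h$ is $(40t,45t)$-hard for $t=3.2^h/45$. Lemma~\ref{lem:gates} remains true when all prices and hardness parameters are multiplied by $t$. By part (a) and Lemma~\ref{lem:comp}, the random edge $Z_\NAE\circ(X_h,X_h,X_h)$ is $(123t,99t)$-hard. By part (b) and Lemma~\ref{lem:comp}, $X_{h+1}$ is $(128t,144t)$-hard. Finally, $(128t,144t)=3.2\cdot(40t,45t)$.
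\end{proof}

The main theorem now follows, and with it a positive answer to Question~\ref{q:fkw}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $f_h=G_h$. Proposition~\ref{prop:det} gives the bounds on $\D$ and $D$. Let $A$ be drawn from a randomized algorithm for $G_h$ with error $\varepsilon$, and fix an outcome of $X_h$. A tree that misses the pivot gives the same output on both inputs, so it errs on one of them. By the union bound, $A$ misses the pivot with probability at most $2\varepsilon$. Averaging Theorem~\ref{thm:hard} over $A$, with $b=1$, we get
\[
\max_x\E_A\bigl[C(A,x)\bigr]\geq\E\bigl[C(A,X_h^1)\bigr]\geq 3.2^h\,\E_A\bigl[p(A,X_h)\bigr]\geq(1-2\varepsilon)\,3.2^h .
\]
The cases $\varepsilon=0$ and $\varepsilon=1/3$ are the bounds on $R_0$ and $R$.
\end{proof}

\section{Discussion and open problems}
\label{sec:disc}

The last display bounds the expected number of queries for every error $\varepsilon$, so it also gives, for $G_h$, the strengthened form of the theorem stated at the end of \cite{KRS15}. The source of the separation is visible in Lemma~\ref{lem:gates}(a). On a nonconstant string, the partition $01{*},\,{*}01,\,1{*}0$ fixes one $0$ and one $1$, and it always fixes the pivot. It therefore pays $85$ where a tree must pay $99$.

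We now explain the difficulty with the original argument. Section~4.2 of the arXiv version of \cite{KRS15} relies on a lemma asserting, in the notation used there, that $K^\varepsilon(h,\ell)\geq3J^\varepsilon(h-1,\ell-1)$. Take $h=\ell=1$ and $\varepsilon=0$. The right side is $3$. The left side is the least expected number of queries that a zero-error algorithm for $\FMAJ$ makes off the minority path, under the hard distribution of that paper. Only three variables lie off the path, so the lemma would force every such algorithm to make at least three queries on every input in the support. But the algorithm that reads $x_1$, and then reads $x_2,x_3,x_4$ in turn until one of them equals $x_1$, makes two queries on $0011$, an input of probability $1/12$. The lemma therefore fails in this case. This does not refute the bound $3.2^h$ for the iterates of $\FMAJ$, which we neither use nor prove. It would be interesting to know whether that bound holds.

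The exact growth rate of $R_0(G_h)$ also remains open. One can evaluate $G$ by reading $x_2,x_3,x_4$ in random order until $\NAE$ is determined, and then reading $x_1$ if necessary. This takes at most $10/3$ queries in expectation on every input, and applying it recursively shows that $3.2^h\leq R_0(G_h)\leq(10/3)^h$.

\end{document}
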